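\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{cInd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\bG}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Rh}{R_{T_h}^{G_h}}
\newcommand{\ul}{\underline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
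\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Loop Deligne--Lusztig induction via rank one modifications]{Loop Deligne--Lusztig induction for inner forms of $\GL_n$ via rank one modifications of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Ivanov proved that, in residue characteristic $p>n$, the cohomology of the Coxeter-type loop Deligne--Lusztig variety of an inner form of $\GL_n$ realizes the local Langlands and Jacquet--Langlands correspondences for most characters of the unramified elliptic torus. We give a short proof, valid for every $p$. All intertwining numbers of the inducing representation are computed at once, by means of a group action which multiplies the Frobenius of an isocrystal by a pseudo-reflection.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a non-archimedean local field of residue characteristic $p$, let $L/K$ be unramified of degree $n\geq 2$ with Galois group $\Gamma$, and let $G$ be the group of $K$-points of an inner form of $\GL_n$. It contains a torus $T\cong L^\times$. Building on a proposal of Lusztig \cite{Lu79}, Chan and Ivanov \cite{CI21,CI23} attach to each smooth character $\theta$ of $T$ a virtual $G$-representation $R_T^G(\theta)$, cut out of the cohomology of a loop Deligne--Lusztig variety.

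To state their theorem we introduce the following objects:
\begin{itemize}
\item the set $\mathscr X$ of smooth characters $L^\times\to\Ql^\times$ fixed by no non-trivial element of $\Gamma$;
\item for $\theta\in\mathscr X$, the irreducible representation $\sigma_\theta=\Ind_{\mathcal W_L}^{\mathcal W_K}(\theta\mu)$ of the Weil group, where $\mu$ is unramified and sends a uniformizer to $(-1)^{n-1}$;
\item the $G$-representation $\pi_\theta={\rm JL}({\rm LL}(\sigma_\theta))$ obtained from $\sigma_\theta$ through the local Langlands and Jacquet--Langlands correspondences.
\end{itemize}
The main result of \cite{CI23} says that $\pm R_T^G(\theta)\cong\pi_\theta$, provided that $p>n$ and that the restriction of $\theta$ to the principal units $U_L^1$ has trivial stabilizer in $\Gamma$. Our purpose is to give a simple proof of it. The proof yields somewhat more.

\begin{thma}
Let $p$ be arbitrary and let $\theta\in\mathscr X$. Then one of $\pm R_T^G(\theta)$ is an irreducible supercuspidal representation of $G$. If $\theta|_{U_L^1}$ is not fixed by all of $\Gamma$, in particular if its stabilizer is trivial, then
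\[
\pm R_T^G(\theta)\cong\pi_\theta .
\]
\end{thma}

By construction, $R_T^G(\theta)=\cind_{ZG_\cO}^G\Rh(\theta)$. Here $Z$ is the center, $G_\cO$ is a maximal compact subgroup, and $\Rh(\theta)$ is the $\theta$-part of the cohomology of a finite-dimensional variety $X_h$, on which finite quotients $G_h$ of $G_\cO$ and $T_h$ of $\cO_L^\times$ act. The substance of Theorem A is the irreducibility of this compact induction. We obtain it from the following formula, in which $\sigma$ is the Frobenius and $b\in G$ is the element defined in Section \ref{sec:groups}.

\begin{thmb}[see Theorem \ref{thm:mackey}]
For all characters $\theta,\theta'$ of $T_h$ and all $g\in G$,
\[
\big\langle \Rh(\theta),\Rh(\theta')^g\big\rangle_{G_\cO\cap g^{-1}G_\cO g}
=\#\{0\le k<n\colon gb^k\in ZG_\cO,\ \theta=\theta'\circ\sigma^k\}.
\]
\end{thmb}

The proof of Theorem A has three steps.
\begin{itemize}
\item[(1)] Describe $X_h$ by cyclic vectors, and also by cyclic covectors, of an isocrystal $(V,\varphi)$. See Section \ref{sec:varieties}.
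\item[(2)] Prove Theorem B. By Mackey's criterion it gives irreducibility and supercuspidality together. See Section \ref{sec:mackey}.
\item[(3)] Identify the representation by its traces on very regular elements, following Henniart. See Section \ref{sec:LL}.
\end{itemize}

The new idea lies in step (2). The intertwining number is an Euler characteristic of a space of pairs $(v,\lambda)$, consisting of a cyclic vector and a cyclic covector. Suppose that $\lambda(v)\neq0$, and let $d$ be a pseudo-reflection which scales $v$ and fixes $\ker\lambda$. Replacing $\varphi$ by $d\varphi$ changes neither $v\wedge\varphi v\wedge\dots\wedge\varphi^{n-1}v$ nor its analogue for $\lambda$. Lang's theorem converts this into an action of $\overline\FF_q^\times$ on each of $n$ strata of the space of pairs. The Euler characteristic then localizes to a locus which is either empty or a disjoint union of affine spaces.

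For comparison, the proof in \cite{CI23} establishes the case $g=1$ of Theorem B by an analysis of Bruhat cells. It then needs a second Mackey formula for the closed Drinfeld stratum, the quotients of $X_h$ by unipotent radicals, the Frobenius eigenvalues found in \cite{CIDr}, and a comparison of formal degrees. None of these is needed here, and neither is a Howe factorization of $\theta$. From \cite{CI21,CI23} we take only definitions. Besides Lang's theorem, what we quote is (L1) and (L2) in Section \ref{sec:notation}, Mackey's criterion, and the facts (R1)--(R3) about $p$-adic groups in Section \ref{sec:review}.

\subsection*{Related work}

Computing scalar products through a torus action on strata of $G_h\backslash(X_h\times X_h)$ is the method of Deligne--Lusztig \cite[\S6]{DL76} and Lusztig \cite{Lu04}, and it is also used in \cite[\S4]{CI23}. The case $g=1$ of Theorem B has been extended to other groups in \cite{DI,INT,Ch}. Under hypotheses on $p$ or on the size of the residue field, deep level Deligne--Lusztig representations have been compared with Yu's construction by Nie \cite{Nie}, Liu--Nie \cite{LN} and Chan--Oi \cite{CO}. These comparisons rest on Howe factorizations and on the scalar product formula of \cite{Ch}.

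Closest to step (2) is the work of Liu, Nie and Yu. In \cite{LNYa} they prove irreducibility of compact inductions by computing intertwining numbers geometrically, for modified varieties built from a filtration of the root system attached to $\theta$. The reduction in our Section \ref{sec:prep} is the same as theirs. In \cite{LNYb} they give an intertwining formula for Lusztig's varieties attached to convex Borel subgroups, a class which contains those of Coxeter type. We therefore claim no priority for the statement of Theorem B or for its use in proving irreducibility. Our contribution is its proof by linear algebra, which is specific to inner forms of $\GL_n$. The invariance on which it rests is a Frobenius-twisted form of a familiar fact of linear control theory: output feedback preserves controllability and observability.

The description of $X_h$ by cyclic vectors and the trace formula in step (3) are due to Chan--Ivanov \cite{CI21}. The final comparison is Henniart's argument \cite{He92}, as used in \cite[\S1]{BW} and \cite[Theorem 11.3]{CI21}. We include proofs of all three.

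\section{Notation}\label{sec:notation}

Let $\varpi$ be a uniformizer of $K$ and $\FF_q$ its residue field. Let $\breve K\supseteq L$ be the completed maximal unramified extension, with absolute value $|\cdot|$ and Frobenius $\sigma$. We view $\overline\FF_q^\times$ inside $\breve K^\times$ by the Teichm\"uller lift. Put $U_L^h=1+\varpi^h\cO_L$, and $\theta^\gamma=\theta\circ\gamma$ for $\gamma\in\Gamma$. Representations have coefficients in $\Ql$, with $\ell\ne p$, and $\rho^g$ denotes $a\mapsto\rho(gag^{-1})$.

A \emph{variety} is the perfection of a quasi-projective $\overline\FF_q$-scheme. We write $H_c^\ast(S)$ for the alternating sum of the groups $H^i_c(S,\Ql)$, and $\cL(f,S)$ for the trace on it of an automorphism $f$ of finite order. We use additivity, the K\"unneth formula, the equality $H_c^\ast(A\backslash S)=H_c^\ast(S)^A$ for a finite group $A$, and the following two results \cite[3.3, 3.2]{DL76}. All of these are unaffected by perfection.
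\begin{itemize}
\item[(L1)] $\cL(f,S)$ is an integer.
\item[(L2)] $\cL(f,S)=\cL(f_p,S^{f_{p'}})$, where $f_p$ and $f_{p'}$ are the $p$-part and the prime-to-$p$ part of $f$.
\end{itemize}
They imply a standard vanishing statement.

\begin{lm}\label{lm:vanishing}
Suppose that, for infinitely many primes $m$, a group $C_m$ of order $m$ acts freely on $S$ and commutes with $f$. Then $\cL(f,S)=0$.
\end{lm}

\begin{proof}
Take such an $m$ prime to $p$ and to the order of $f$. Any $1\neq s\in C_m$ is a power of $(fs)_{p'}$, so $\cL(fs,S)=0$ by (L2). Hence $\cL(f,S)=m\,\cL(f,C_m\backslash S)$. By (L1), the integer $\cL(f,S)$ is thus divisible by infinitely many primes.
\end{proof}

Fix $h\ge1$. For a finite-dimensional normed $\breve K$-vector space $E$ put
\[
E_h=\{x\in E\colon |x|\le1\}\big/\{x\in E\colon |x|<|\varpi|^{h-1}\}.
\]
This $\cO_{\breve K}$-module has finite length, and Teichm\"uller expansions make it a perfect affine space. For example, $\breve K_h=\cO_{\breve K}/\varpi^h$. Maps between such spaces which are built from sums, products, inverses of units and $\sigma^{\pm1}$ are morphisms. We calculate with representatives in $E$ and write $\equiv$ for equality in $E_h$.

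\section{Coxeter-type varieties in terms of cyclic vectors}\label{sec:varieties}

\subsection{The groups}\label{sec:groups}

The inner form is determined by an integer $0\le\kappa<n$. Put $n_0=n/\gcd(n,\kappa)$ and $\eta=|\varpi|^{\kappa/n}$. Let $V=\breve K^n$ have basis $e_0,\dots,e_{n-1}$, and let $\sigma$ act on coordinates. Define
\[
be_i=e_{i+1}\quad(i<n-1),\qquad be_{n-1}=\varpi^\kappa e_0,\qquad \varphi=b\sigma,\qquad F(a)=\varphi a\varphi^{-1}\quad (a\in\End V).
\]
Then $b$ is a basic lift of the Coxeter element, as in \cite[\S3.5]{CI23}, and $G=\GL(V)^F$. Note that $b\in G$, and that $\sigma(a)=b^{-1}ab$ for $a\in G$. For $x\in\breve K^\times$ put $\ul x=\diag(x,\sigma x,\dots,\sigma^{n-1}x)$. Then $T=\{\ul x\colon x\in L^\times\}$, and
\begin{equation}\label{eq:norm}
\sigma(\det\ul x)/\det\ul x=\sigma^n(x)/x .
\end{equation}

Give $V$ the norm $|\sum x_ie_i|=\max|x_i|\eta^i$, and give the dual $V^\ast$ and $\End V$ the operator norms. We regard vectors as columns and covectors as rows. Both $b$ and $\varphi$ multiply all norms in $V$ by $\eta$. The inequality $|a|\le1$ means $|a_{ij}|\le\eta^{j-i}$ for all $i,j$. Hence the determinant induces a map $(\End V)_h\to\breve K_h$, and by Cramer's rule the group of isometries of $V$ is
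\[
\breve G_\cO=\{a\in\End V\colon |a|\le1,\ |\det a|=1\}.
\]
This is the parahoric subgroup of the $F$-fixed point in the apartment of the diagonal torus. Its quotient by the Moy--Prasad subgroup of depth $(h-1)+$ is the unit group $\bG_h$ of the ring $(\End V)_h$. We put
\[
G_\cO=\breve G_\cO^F,\qquad G_h=\bG_h^F,\qquad T_h=\cO_L^\times/U_L^h=(\breve K_h^\times)^{\sigma^n}.
\]
The group $ZG_\cO=\varpi^\bZ\times G_\cO$ consists of the elements of $G$ which multiply all norms by one integral power of $|\varpi|$. In particular, $b^k\in ZG_\cO$ if and only if $n_0\mid k$.

\subsection{The representations}

Let $\bN_h\subseteq\bG_h$ be the group of lower unitriangular matrices which agree with the identity outside the first column. It is an affine space, denoted $\mathbb U_h^-\cap F\mathbb U_h$ in \cite[\S4.1]{CI23}. The variety
\[
X_h=\{y\in\bG_h\colon y^{-1}F(y)\in\bN_h\}
\]
carries the action $(a,t)\colon y\mapsto ay\ul t$ of $G_h\times T_h$. By Lang's theorem, $G_h\backslash X_h\cong\bN_h$. For a character $\theta$ of $T_h$ put $\Rh(\theta)=H_c^\ast(X_h)_\theta$, so that
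\begin{equation}\label{eq:char}
\tr(\Rh(\theta),a)=\frac1{\#T_h}\sum_{t\in T_h}\theta(t)\,\cL((a,t^{-1}),X_h).
\end{equation}
By (L1), the dual of $\Rh(\theta)$ is $\Rh(\theta^{-1})$.

Now let $\theta$ be a character of $L^\times$ which is trivial on $U_L^h$. Inflate $\Rh(\theta)$ to $G_\cO$ and let $\varpi$ act by $\theta(\varpi)$. Then $Z=K^\times$ acts by $\theta|_{K^\times}$. The $\theta$-part of the cohomology of the loop Deligne--Lusztig variety is defined in \cite[\S3.6]{CI23} to be
\[
R_T^G(\theta)=\cind_{ZG_\cO}^G\Rh(\theta).
\]
Our arguments apply to any $h$ for which $\theta$ is trivial on $U_L^h$.

\subsection{Vectors and covectors}

For $v\in V$ let $[v]$ be the matrix with columns $\varphi^iv$, and for $\lambda\in V^\ast$ let $[\lambda]$ be the matrix with rows $\sigma^i\circ\lambda\circ\varphi^{-i}$, where $0\le i<n$. Both constructions are additive and preserve norms. For $a\in G$ and $x\in\breve K^\times$ we have
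\[
[xav]=a[v]\ul x,\qquad [x\lambda a]=\ul x[\lambda]a .
\]
Put $\delta(v)=\det[v]$ and $\delta(\lambda)=\det[\lambda]$.

\begin{lm}\label{lm:model}
\begin{itemize}
\item[(i)] The map $v\mapsto[v]$ identifies $\{v\in V_h\colon\delta(v)\in(\cO_K/\varpi^h)^\times\}$ with $X_h$. The action of $(a,t)\in G_h\times T_h$ becomes $v\mapsto tav$.
\item[(ii)] Let $v^\vee$ be the first row of $[v]^{-1}$. Then $v\mapsto v^\vee$ is an isomorphism from $X_h$ to
\[
X_h^\vee=\{\lambda\in (V^\ast)_h\colon\delta(\lambda)\in(\cO_K/\varpi^h)^\times\},
\]
and $(tav)^\vee=t^{-1}v^\vee a^{-1}$.
\end{itemize}
\end{lm}

\begin{proof}
(i) We have $F(y)e_i=\varphi ye_{i-1}$ for $i\geq1$. So $y^{-1}F(y)$ agrees with the identity outside the first column exactly when $y=[v]$ with $v=ye_0$. In that case its upper left entry equals its determinant, which is $\sigma(\delta(v))/\delta(v)$.

(ii) The $(i,j)$ entry of $[\lambda][v]$ is $\sigma^i(\lambda\varphi^{j-i}v)$. Hence three conditions on this matrix are equivalent: its first row $\lambda[v]$ is $(1,0,\dots,0)$; it is upper unitriangular; its last column $[\lambda]\varphi^{n-1}v$ is $e_{n-1}$. They imply $\delta(\lambda)\delta(v)=1$. If $v$ represents a point of $X_h$ then $[v]$ is an isometry, and likewise for $\lambda$ and $X_h^\vee$. So $v\mapsto v^\vee$ and $\lambda\mapsto\varphi^{1-n}[\lambda]^{-1}e_{n-1}$ are mutually inverse morphisms between $X_h$ and $X_h^\vee$. The last claim follows from $[tav]=a[v]\ul t$.
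\end{proof}

From now on, points of $X_h$ are vectors.

\section{A Mackey formula for all double cosets}\label{sec:mackey}

\begin{thm}\label{thm:mackey}
For all characters $\theta,\theta'$ of $T_h$ and all $g\in G$,
\[
\big\langle \Rh(\theta),\Rh(\theta')^g\big\rangle_{G_\cO\cap g^{-1}G_\cO g}
=\#\{0\le k<n\colon gb^k\in ZG_\cO,\ \theta=\theta'\circ\sigma^k\}.
\]
\end{thm}

\begin{cor}\label{cor:irred}
For $\theta\in\mathscr X$, one of $\pm R_T^G(\theta)$ is an irreducible supercuspidal representation.
\end{cor}

\begin{proof}
Recall Mackey's criterion (\cite[\S1]{Ca84}, \cite[11.4]{BH06}). Let $J\supseteq Z$ be an open subgroup of $G$ which is compact modulo $Z$, and let $\rho$ be an irreducible smooth representation of $J$. If $\Hom_{J\cap g^{-1}Jg}(\rho,\rho^g)=0$ for all $g\notin J$, then $\cind_J^G\rho$ is irreducible and supercuspidal.

Since $\Gamma$ fixes $\varpi$, the character $\theta|_{\cO_L^\times}$ has trivial stabilizer. So for $\theta'=\theta$ only $k=0$ can contribute in Theorem \ref{thm:mackey}. Taking $g=1$ shows that one of $\pm\Rh(\theta)$ is an irreducible representation $\rho$. Taking $g\notin ZG_\cO$ shows that $\rho$ satisfies the criterion with $J=ZG_\cO$.
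\end{proof}

The rest of this section proves Theorem \ref{thm:mackey}.

\subsection{Preparations}\label{sec:prep}

Fix $g\in G$. The norm $\|a\|=\max(|a|,|gag^{-1}|)$ on $\End V$ is submultiplicative and $F$-invariant. The unit group of its unit ball is $\breve H=\breve G_\cO\cap g^{-1}\breve G_\cO g$. This surjects onto the unit group $\bH$ of the ring $(\End V,\|\cdot\|)_h$. The group $\bH$ is open in an affine space, hence connected, and it acts on $V_h\times(V^\ast)_h$ by
\[
a\cdot(v,\lambda)=(av,\ \lambda ga^{-1}g^{-1}).
\]
For $d\in\breve H$, Lang's theorem shows that the equation $a^{-1}F(a)=d$ has a finite non-empty set of solutions at every level $h$. Passing to the limit, it has a solution in $\breve H$. The same argument applies to $\ker(\breve H\to\bH)$, so $\breve H^F=G_\cO\cap g^{-1}G_\cO g$ surjects onto $H=\bH^F$. Put
\[
\Sigma_g=H\backslash(X_h\times X_h^\vee),
\]
and let $(t,t')\in T_h\times T_h$ act by $(v,\lambda)\mapsto(tv,t'\lambda)$. By Lemma \ref{lm:model}(ii), $H_c^\ast(X_h^\vee)_{\theta'}$ is dual to $\Rh(\theta')$. By the K\"unneth formula, the left hand side in Theorem \ref{thm:mackey} is therefore
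\[
\dim H_c^\ast(\Sigma_g)_{\theta,\theta'}=\frac1{(\#T_h)^2}\sum_{t,t'\in T_h}\theta(t)^{-1}\theta'(t')^{-1}\cL((t,t'),\Sigma_g).
\]
So it is enough to show that
\begin{equation}\label{eq:goal}
\cL((t,t'),\Sigma_g)=\#T_h\cdot\#\{0\le k<n\colon gb^k\in ZG_\cO,\ \sigma^k(t)t'=1\}.
\end{equation}

\subsection{A stratification}\label{sec:strata}

For $(v,\lambda)\in X_h\times X_h^\vee$ and $0\le j<n$ put
\[
c_j=\lambda g\varphi^jv .
\]
We measure $c_j$ with the norm $|c|_j=|c|/(|g|\eta^j)$ on $\breve K$. Then $|c_j|_j\le1$, and $c_j$ defines a morphism $\Sigma_g\to(\breve K,|\cdot|_j)_h$. Congruences for $c_j$ refer to this quotient. Call $c_j$ \emph{large} if $|c_j|_j=1$. This is an open condition on $\Sigma_g$.

At every point, some $c_j$ is large. Indeed, $(c_0,\dots,c_{n-1})$ is the covector $\lambda g[v]$. Since $[v]$ and $[\lambda]$ are isometries,
\[
\max_j|c_j|\eta^{-j}=\big|\lambda g[v]\big|=|\lambda g|=\big|[\lambda g]\big|=\big|[\lambda]g\big|=|g| .
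\]
Thus $\Sigma_g=\coprod_{k=0}^{n-1}\Sigma_{g,k}$, where $\Sigma_{g,k}$ is the locally closed locus on which $c_k$ is large and $c_{k+1},\dots,c_{n-1}$ are not. Each stratum is stable under $T_h\times T_h$.

We can move the large entry to position $0$ at the cost of changing $g$. For $0\le l<n$ let
\[
S_{g,l}=\{c_0\text{ is large and }c_1,\dots,c_l\text{ are not}\}\subseteq\Sigma_g .
\]
The automorphism $(v,\lambda)\mapsto(\sigma^kv,\lambda)$ of $X_h\times X_h^\vee$ turns the action of $a\in\breve H^F$ into the action of $b^{-k}ab^k$, formed with $gb^k$ in place of $g$. Moreover, $\lambda gb^k\varphi^j\sigma^kv=c_{j+k}$ and $|gb^k|=|g|\eta^k$. We obtain an isomorphism
\[
\Sigma_{g,k}\cong S_{gb^k,\,n-1-k},
\]
under which $(t,t')$ corresponds to $(\sigma^k(t),t')$. Hence \eqref{eq:goal} follows once we prove, for all $g$ and $l$, that
\begin{equation}\label{eq:stratum}
\cL((t,t'),S_{g,l})=\begin{cases}\#T_h&\text{if $g\in ZG_\cO$ and $tt'=1$,}\\0&\text{otherwise.}\end{cases}
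\end{equation}
Let $D_g\subseteq S_{g,l}$ be the closed subvariety on which $c_1\equiv0,\dots,c_{n-1}\equiv0$. We treat first its complement and then $D_g$ itself.

\subsection{An action by pseudo-reflections}\label{sec:action}

\begin{lm}\label{lm:action}
The group $\overline\FF_q^\times$ acts on the variety $S_{g,0}$, commuting with $T_h\times T_h$, in such a way that the following holds. If $c_j$ and $c_j'$ are the values at a point and at its image under $s$, then, for suitable representatives,
\begin{equation}\label{eq:estimate}
\big|c_j'-s^{q^j-q^n}c_j\big|_j\le\max_{0<i<j}|c_i|_i\qquad(0<j<n),
\end{equation}
where the empty maximum is $0$.
\end{lm}

\begin{proof}
\emph{Construction.} Let $(v,\lambda)$ represent a point of $X_h\times X_h^\vee$ at which $c_0$ is large, that is, $|c_0|=|g|$. Put $\xi=\lambda g$, and consider the idempotent of rank one
\[
P=c_0^{-1}v\xi\in\End V .
\]
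Both $P=c_0^{-1}v\lambda g$ and $gPg^{-1}=c_0^{-1}gv\lambda$ have norm at most $1$. So $\|P\|\le1$, and the same two formulas show that the class of $P$ in $(\End V,\|\cdot\|)_h$ depends only on the classes of $v$ and $\lambda$. For $s\in\overline\FF_q^\times$ put
\[
\tau=s^{1-q^n},\qquad d=d_s=1+(\tau-1)P .
\]
Then $s\mapsto d_s$ is a homomorphism to $\breve H$, and $\det d=\tau$, $\xi d=\tau\xi$. Choose $a\in\breve H$ with $a^{-1}F(a)=d$, which means
\[
a^{-1}\varphi a=d\varphi .
\]
Define the image of $(v,\lambda)$ under $s$ to be
\begin{equation}\label{eq:action}
(v',\lambda')=a\cdot(sv,s^{-1}\lambda),\qquad\text{so that}\qquad v'=sav,\quad\lambda'g=s^{-1}\xi a^{-1}.
\end{equation}

\emph{The image lies in $X_h\times X_h^\vee$.} The columns of $[av]$ are $a(d\varphi)^iv$. As $d$ changes any vector by a multiple of $v$, the vector $(d\varphi)^iv$ differs from $\varphi^iv$ by a linear combination of $v,\dots,\varphi^{i-1}v$. Hence $\delta(av)=\det(a)\delta(v)$. Dually, the rows of $[\xi a^{-1}]$ are $\sigma^i\xi(d\varphi)^{-i}a^{-1}$, and right multiplication by $d^{-1}$ changes any covector by a multiple of $\xi$. Hence $\delta(\xi a^{-1})=\det(a)^{-1}\delta(\xi)$. It follows that
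\[
\delta(v')=z\,\delta(v),\qquad\delta(\lambda')=z^{-1}\delta(\lambda),\qquad\text{where } z=\det(\ul s)\det(a).
\]
By \eqref{eq:norm}, $\sigma(z)/z=s^{q^n-1}\det d=1$. So $z\in\cO_K^\times$, as required.

\emph{The estimate.} By \eqref{eq:action},
\[
c_j'=s^{q^j-1}\,\xi(d\varphi)^jv .
\]
In particular $c_0'=c_0$ is large. The vector $(d-1)\varphi^jv=(\tau-1)c_0^{-1}c_jv$ has norm at most $\eta^j|c_j|_j$. Put $w_j=(d\varphi)^jv-d\varphi^jv$ for $j\geq1$. Then $w_1=0$ and $w_{j+1}=d\varphi\big(w_j+(d-1)\varphi^jv\big)$. Since $d\varphi$ multiplies norms by $\eta$, induction gives
\[
|w_j|\le\eta^j\max_{0<i<j}|c_i|_i .
\]
Now $c_j'=s^{q^j-1}(\tau c_j+\xi w_j)$ and $|\xi|\le|g|$, which proves \eqref{eq:estimate}.

\emph{It is an action.} The class of $a$ in $\bH$ is unique up to left multiplication by $H$. If $(v,\lambda)$ is replaced by $y\cdot(v,\lambda)$ with $y\in\breve H^F$, then $d$ is replaced by $ydy^{-1}$, and we may replace $a$ by $ay^{-1}$. So \eqref{eq:action} defines a map $S_{g,0}\to S_{g,0}$. The solutions $a\in\bH$ form an \'etale $H$-torsor over the variety of pairs $(v,\lambda)$, namely a pull-back of the Lang map. On this torsor \eqref{eq:action} is a morphism, so it descends to a morphism on $S_{g,0}$. It commutes with $T_h\times T_h$, because scaling $v$ or $\lambda$ does not change $P$.

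Clearly $s=1$ acts trivially. The idempotent attached to $(v',\lambda')$ is $aPa^{-1}$. So to apply a second element $s'$ we choose $a'$ with $a'^{-1}\varphi a'=ad_{s'}a^{-1}\varphi$. Then
\[
(a'a)^{-1}\varphi(a'a)=d_{s'}a^{-1}\varphi a=d_{s's}\varphi ,
\]
and the result $a'a\cdot(s'sv,(s's)^{-1}\lambda)$ is the image of $(v,\lambda)$ under $s's$.
\end{proof}

By \eqref{eq:estimate}, the action preserves $S_{g,l}$ and $D_g$. At a point of $S_{g,l}\smallsetminus D_g$, let $j$ be the least index with $0<j<n$ and $c_j\not\equiv0$. Then \eqref{eq:estimate} gives $c_j'\equiv s^{q^j-q^n}c_j$. If $s^{q^j-q^n}\ne1$, then $s^{q^j-q^n}-1$ is a unit, and so $s$ moves the point. Thus the $m$-th roots of unity act freely on $S_{g,l}\smallsetminus D_g$ for every prime $m>q^n$. Lemma \ref{lm:vanishing} yields
\begin{equation}\label{eq:localize}
\cL((t,t'),S_{g,l})=\cL((t,t'),D_g).
\end{equation}

\subsection{The remaining locus}\label{sec:diagonal}

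At a point of $D_g$ we have $c_0^{-1}\lambda g[v]\equiv(1,0,\dots,0)$ in $(V^\ast)_h$, that is,
\[
c_0^{-1}\lambda g\equiv v^\vee .
\]
Hence $[c_0^{-1}\lambda g]=\ul{c_0}^{-1}[\lambda]g$ is an isometry. So $g$ multiplies all norms by $|c_0|\in|\varpi|^\bZ$. This shows that $D_g$ is empty unless $g\in ZG_\cO$.

Let $g=\varpi^rg_0$ with $g_0\in G_\cO$. Replacing $\lambda$ by $\lambda g_0$, we may assume $g=1$. Then $H=G_h$, and $D_1$ consists of the orbits of the pairs $(v,cv^\vee)$ with $v\in X_h$, $c\in\breve K_h^\times$ and $cv^\vee\in X_h^\vee$. By \eqref{eq:norm} and Lemma \ref{lm:model}(ii), the last condition means $c\in T_h$. Therefore
\[
D_1\cong(G_h\backslash X_h)\times T_h\cong\bN_h\times T_h ,
\]
and $(t,t')$ sends $(v,c)$ to $(tv,tt'c)$. If $tt'\neq1$, it stabilizes no component. If $tt'=1$, it stabilizes each of the $\#T_h$ components, and each of them, being an affine space, contributes $1$ to the trace. Together with \eqref{eq:localize}, this proves \eqref{eq:stratum} and hence Theorem \ref{thm:mackey}. \qed

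\section{Identification with the Langlands and Jacquet--Langlands transfer}\label{sec:LL}

\subsection{Results from representation theory}\label{sec:review}

An element of $\cO_L^\times$ is \emph{very regular} if its residue class generates the field $\FF_{q^n}$ over $\FF_q$. Let $\varepsilon$ be an unramified character of $K^\times$ of order $n$. We write $\tr(\pi,\cdot)$ for the character of an irreducible representation $\pi$ on regular semisimple elements. We need three facts, none of which involves Deligne--Lusztig varieties.
\begin{itemize}
\item[(R1)] Every irreducible supercuspidal $\pi$ with $\pi\cong\pi\otimes(\varepsilon\circ\det)$ is isomorphic to $\pi_{\theta'}$ for some $\theta'\in\mathscr X$. The representation $\pi_{\theta'}$ depends only on the $\Gamma$-orbit of $\theta'$, and its central character is $\theta'|_{K^\times}$.
\item[(R2)] For $\theta'\in\mathscr X$ there is a sign $c$ such that $\tr(\pi_{\theta'},\ul x)=c\sum_{\gamma\in\Gamma}\theta'^{\gamma}(x)$ for all very regular $x$.
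\item[(R3)] Let $\pi=\cind_J^G\rho$ be irreducible, with $J\supseteq Z$ open and compact modulo $Z$. Let $y\in G$ be regular elliptic, and suppose that all elements near $y$ have the same finite number of fixed points on $G/J$. Then $\tr(\pi,y)=\sum\tr(\rho,g^{-1}yg)$, summed over the fixed points $gJ$ of $y$.
\end{itemize}
Fact (R1) follows from the compatibility of LL and JL with twists and central characters; see \cite[\S1]{BW}. Indeed, the parameter of $\pi$ is indecomposable and $\varepsilon$-stable. Its socle is then $\varepsilon$-stable too, and so has dimension $n$, as one sees on determinants. Thus the parameter is irreducible, and by Clifford theory it is induced from $\mathcal W_L$. For $\GL_n(K)$, fact (R2) is a theorem of Henniart \cite[1.5, 3.14]{He92}, stated in this form in \cite[Theorem 1.3]{BW}. It passes to $G$ by the character relation which defines JL. Fact (R3) is the Frobenius formula (\cite[Appendix]{He92}, \cite[Theorem 3.1]{BW}).

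\subsection{Traces on very regular elements}

\begin{prop}[{cf.\ \cite[Theorem 11.2]{CI21}}]\label{prop:traces}
For $\theta\in\mathscr X$ and very regular $x$,
\[
\tr(R_T^G(\theta),\ul x)=\sum_{\gamma\in\Gamma}\theta^\gamma(x).
\]
\end{prop}

\begin{proof}
Let $t\in T_h$, and let $f$ be the automorphism $v\mapsto t^{-1}\ul xv$ of $X_h$. Its prime-to-$p$ part multiplies the $i$-th coordinate by $\bar t^{-1}\bar x^{q^i}$, where bars denote residue classes. At most one of these $n$ factors equals $1$. So $X_h^{f_{p'}}$ lies in the $f$-stable set $Q$ of points of $X_h$ of the form $ye_i$. We have $[ye_i]=b^i\ul y$. By \eqref{eq:norm}, $ye_i$ lies in $X_h$ exactly when $n_0\mid i$ and $y\in\varpi^{-i\kappa/n}T_h$. Thus $Q$ is finite, with one copy of $T_h$ for each such $i$, and $f$ acts on that copy as multiplication by $t^{-1}\sigma^i(x)$. Applying (L2) to $X_h$ and to $Q$, we find
\[
\cL(f,X_h)=\#Q^f=\#T_h\cdot\#\{0\le i<n\colon n_0\mid i,\ t=\sigma^i(x)\}.
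\]
So \eqref{eq:char} gives
\begin{equation}\label{eq:finite_trace}
\tr(\Rh(\theta),\ul x)=\sum_{0\le i<n,\ n_0\mid i}\theta(\sigma^ix).
\end{equation}

Next, suppose that $\ul x$ fixes $gZG_\cO$. Then $g^{-1}\ul xg\in G_\cO$, as its determinant is a unit. So $\ul x$ preserves the norm $|v|'=|g^{-1}v|$. By Lagrange interpolation the coordinate projections lie in $\cO_{\breve K}[\ul x]$, whence $|\sum x_ie_i|'=\max|x_i||e_i|'$. Since $g$ commutes with $\varphi$, we have $|e_i|'=\eta^i|e_0|'$. Thus $g^{-1}$ multiplies all norms by the constant $|e_0|'\in|\varpi|^\bZ\eta^\bZ$, and $g\in b^\bZ ZG_\cO$. Conversely, $b^{-k}\ul xb^k=\ul{\sigma^kx}$ lies in $G_\cO$. So the fixed points of $\ul x$ are the $n_0$ cosets $b^kZG_\cO$ with $0\le k<n_0$.

By Hensel's lemma and the Skolem--Noether theorem, every element of $G$ near $\ul x$ is conjugate to a very regular element of $T$. It therefore also has $n_0$ fixed points. In view of Corollary \ref{cor:irred} we may apply (R3), and \eqref{eq:finite_trace} gives the claim.
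\end{proof}

\subsection{Proof of Theorem A}

Let $\theta\in\mathscr X$. By Corollary \ref{cor:irred}, $\pi=\pm R_T^G(\theta)$ is irreducible and supercuspidal for the appropriate sign. It is induced from $ZG_\cO$, on which $\varepsilon\circ\det$ is trivial, so $\pi\cong\pi\otimes(\varepsilon\circ\det)$. By (R1), $\pi\cong\pi_{\theta'}$ for some $\theta'\in\mathscr X$ with $\theta'(\varpi)=\theta(\varpi)$. By (R2) and Proposition \ref{prop:traces}, there is a sign $c$ with
\begin{equation}\label{eq:compare}
\sum_{\gamma\in\Gamma}\theta^\gamma(x)=c\sum_{\gamma\in\Gamma}\theta'^\gamma(x)\qquad\text{for all very regular }x .
\end{equation}

Assume now that the stabilizer $A$ of $\theta|_{U_L^1}$ is a proper subgroup of $\Gamma$. It remains to show that $\theta'$ is $\Gamma$-conjugate to $\theta$. The set $A'=\{\gamma\in\Gamma\colon\theta'^\gamma=\theta\text{ on }U_L^1\}$ is empty or a coset of $A$, so $\#A+\#A'\le n$.

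Let $\zeta$ generate $\FF_{q^n}^\times$. If $j\geq1$ and $\zeta^j$ lies in a proper subfield $\FF_{q^e}$, then
\[
j\ge\frac{q^n-1}{q^e-1}>q^{n-e}\ge2^{\lceil n/2\rceil}\ge n .
\]
So $\zeta^ju$ is very regular for $1\le j\le n$ and $u\in U_L^1$. Insert $x=\zeta^ju$ in \eqref{eq:compare}, multiply by $\theta(u)^{-1}$ and average over $u$. This gives
\[
\sum_{\gamma\in A}\theta^\gamma(\zeta)^j=c\sum_{\gamma\in A'}\theta'^\gamma(\zeta)^j\qquad(1\le j\le n).
\]
At most $n$ distinct non-zero numbers $y$ are raised to the power $j$ here, and by Vandermonde their vectors $(y,y^2,\dots,y^n)$ are linearly independent. The number $\theta(\zeta)$ occurs on the left with positive multiplicity, so it occurs on the right as well. Thus $\theta(\zeta)=\theta'^\gamma(\zeta)$ for some $\gamma\in A'$. Now $\theta$ and $\theta'^\gamma$ agree on $\varpi$, on $\zeta$ and on $U_L^1$, which together generate $L^\times$. Hence $\theta=\theta'^\gamma$ and $\pi\cong\pi_\theta$. \qed

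\begin{rem}
The characters left out of the second assertion of Theorem A are, up to a twist by a character of $K^\times$, those of depth zero. They lie outside the theorem of \cite{CI23} as well, and are treated in \cite[\S12]{CI21}.
\end{rem}

\end{document}
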